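\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\cE{{\mathcal{E}}}
\newcommand\cF{{\mathcal{F}}}
\newcommand\cL{{\mathcal{L}}}
\newcommand\cR{{\mathcal{R}}}
\newcommand\cV{{\mathcal{V}}}
\newcommand\cW{{\mathcal{W}}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\NN{\mathbb{N}}
\newcommand\eps{\varepsilon}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\dv{\operatorname{div}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}
\title[The vanishing theorem for transverse Dirac operators]
{The vanishing theorem for transverse Dirac operators: a counterexample
and a short proof of a corrected version}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
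We show that Kordyukov's vanishing theorem for transverse
${\rm Spin}^c$ Dirac operators on Riemannian foliations is false as
stated: it fails for the Hopf fibration. We give a short proof, with no
Lichnerowicz formula, of a corrected estimate. It yields vanishing on
basic sections in general, and the full original conclusion when the
horizontal distribution is integrable. In codimension two,
integrability is also necessary.
\end{abstract}
\maketitle

\section*{Introduction}
Let $\cL$ be a Hermitian line bundle with connection over a closed
almost Hermitian manifold, and suppose that its curvature is of type
$(1,1)$ and positive, with least eigenvalue $m>0$. Denote by $D_k$ the
${\rm Spin}^c$ Dirac operator twisted by $\cL^k$ and a fixed auxiliary
bundle, and by $D_k^-$ its restriction to forms of odd degree. Then:
\begin{enumerate}
\item[(I)] there is $C>0$ such that
$\Spec D_k^2\subset\{0\}\cup(2km-C,+\infty)$ for all $k\in\NN$;
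\item[(II)] $\Ker D_k^-=0$ for all large $k$.
\end{enumerate}
Statement (II) is due to Borthwick and Uribe \cite{BU}; see also
Braverman \cite{Brav}. Ma and Marinescu \cite{MM} proved both
statements by applying the Lichnerowicz formula twice, first to bound a
Bochner Laplacian from below and then to $D_k$ itself. The K\"ahler case
goes back to Bismut and Vasserot \cite{BV}.

Kordyukov \cite[Theorem 3]{K} asserted (I) and (II) for the transverse
${\rm Spin}^c$ Dirac operator of a Riemannian foliation, acting on all
sections. \emph{This assertion is false, so it cannot be proved in its
stated generality.} For the Hopf fibration of $S^3$ and a suitable
$\cL$, the operator $D_k$ does not depend on $k$, and both (I) and (II)
fail.

Our aim is to prove, as simply as possible, what remains true. Under the
hypotheses of \cite{K} we obtain a lower bound with the same constant
$2km-C$ and one extra term, a leafwise derivative built from the
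integrability tensor of the horizontal distribution. When this term
vanishes, (I) and (II) follow. We also find a necessary condition for
(I). The two results decide exactly when Kordyukov's conclusion holds in
codimension two, and also in codimension four if the transverse metric
is the one defined by the curvature. We do not obtain a complete
criterion in the remaining cases.

The proof of the lower bound is a single commutator computation. We
write $D_k^2$ in terms of derivatives of type $(0,1)$. All first order
horizontal terms are then absorbed by a sum of squares, so they need not
be computed. Neither a Lichnerowicz formula nor an auxiliary bound for a
Laplacian is required. For the foliation by points, this also shortens
the proof of the theorem of Ma and Marinescu.

The absorption argument is the classical one of Morrey, Kohn and
H\"ormander (see \cite{H}), and the passage from odd forms to the
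spectrum is taken from \cite{MM}. Charles \cite{Ch} also treats Dirac
operators modulo terms of order zero, and uses peaked sections like
those in Section~\ref{s:nec}. The obstruction we meet is familiar in CR
geometry. There the square of the Kohn--Dirac operator contains a
derivative along the Reeb field (see \cite{HL}), the curvature of $\cL$
is shifted by multiples of the Levi form \cite{HM}, and spectral gaps
are obtained after restricting the Fourier modes \cite{HLM}. For Dirac
operators on basic sections, see \cite{BKR,LLSS}.

Section~\ref{s:results} fixes the notation and states the results. In
Section~\ref{s:van} we deduce the corrected vanishing theorem from the
main estimate, which is proved in Section~\ref{s:est}. The
counterexample and the necessary condition occupy Section~\ref{s:nec}
and are not used in these proofs. References to \cite{K} follow the
arXiv version.

\section{Preliminaries and main results}\label{s:results}
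\subsection{Transverse Dirac operators}
We keep the setting of \cite{K}. Thus $\cF$ is a Riemannian foliation of
codimension $q=2n$ on a closed manifold $M$, and $g$ is a bundle-like
metric. We identify the normal bundle with $H=T\cF^\perp$ and write
$P_H$, $P_F$ for the orthogonal projections onto $H$, $T\cF$. The
integrability tensor
\[
\cR(X,Y)=-P_F[X,Y],\qquad X,Y\in C^\infty(M,H),
\]
vanishes exactly when $H$ is integrable. All tensors are extended complex
linearly.

Let $\cL$ and $\cW$ be a Hermitian line bundle and a Hermitian vector
bundle, with leafwise flat Hermitian connections. The curvature $R^\cL$
satisfies $R^\cL(X,\cdot)=0$ for $X\in T\cF$. Let $J$ be an orthogonal
complex structure on $H$ such that $R^\cL|_H$ is of type $(1,1)$ and
\[
m=\min\{R^\cL(w,\bar w): w\in H^{1,0},\ |w|=1\}>0 .
\]
We write $\cR^{1,1}=0$ if $\cR(v,Jv)=0$ for all $v\in H$. By
polarization, this means that $\cR$ vanishes on $H^{1,0}\times H^{0,1}$.

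Put $\Lambda^{0,*}=\Lambda (H^{0,1})^*$ and
$\cE=\Lambda^{0,*}\otimes\cW$. Given a local unitary frame
$w_1,\dots,w_n$ of $H^{1,0}$, let $\iota_a$ be contraction with
$\bar w_a$, and let $\eps_a=\iota_a^*$ be the corresponding exterior
product. Then
\begin{equation}\label{e:car}
\eps_a\iota_b+\iota_b\eps_a=\delta_{ab},\qquad
\eps_a\eps_b+\eps_b\eps_a=0,\qquad \iota_a\iota_b+\iota_b\iota_a=0 .
\end{equation}
The Clifford action is $c(w_a)=\sqrt2\,\eps_a$,
$c(\bar w_a)=-\sqrt2\,\iota_a$.

The transverse Levi-Civita connection, which in horizontal directions is
the projection to $H$ of the Levi-Civita connection of $g$, gives a
Hermitian Clifford connection on $\Lambda^{0,*}$ preserving parity. If
$J$ is parallel, this is the usual induced connection on forms. Let
$\nabla$ be the product connection on $\cE\otimes\cL^k$, and
$\nabla^\cF$ its restriction to $T\cF$. A smooth section $u$ is
\emph{basic} if $\nabla^\cF u=0$.

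With $\tau$ the mean curvature field of the leaves and $f_1,\dots,f_q$ a
local orthonormal frame of $H$, the transverse ${\rm Spin}^c$ Dirac
operator on $C^\infty(M,\cE\otimes\cL^k)$ is
\begin{equation}\label{e:D}
D_k=\sum_\alpha c(f_\alpha)\nabla_{f_\alpha}-\tfrac12c(\tau)
=\sqrt2\sum_a(\eps_a\nabla_{\bar w_a}-\iota_a\nabla_{w_a})
-\tfrac12c(\tau).
\end{equation}
It reverses parity. It is symmetric, because
$\sum_\alpha(\nabla_{f_\alpha}f_\alpha+(\dv f_\alpha)f_\alpha)=-\tau$.
A symmetric first order differential operator on a closed manifold is
essentially self-adjoint, whether or not it is elliptic \cite{Che}.
Spectra refer to the closure, also denoted by $D_k$. The letter $C$
stands for positive constants independent of $k$ and of the section
considered.

\subsection{The vanishing theorem}
The claim of \cite[Theorem 3]{K} is that (I) and (II) always hold in this
setting.

\begin{thm}\label{t:hopf}
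For the Hopf foliation of the round sphere $S^3$, there are $\cL$, $\cW$
and $J$ as above such that {\rm (I)} fails and $\Ker D_k^-$ is infinite
dimensional for every $k$.
\end{thm}

The corrected statement is as follows.

\begin{thm}\label{t:vanish}
{\rm (a)} For all $k\in\NN$ and all smooth odd sections $u$,
\[
\|D_ku\|^2\geq(2km-C)\|u\|^2-C\|\nabla^\cF u\|\,\|u\| .
\]
In particular, for large $k$, $\Ker D_k^-$ contains no non-zero basic
section. If $D_k$ preserves basic sections, then every non-zero
eigenvalue of $D_k^2$ on basic sections is at least $2km-C$.

{\rm (b)} If $\cR=0$, or if $q=4$ and $\cR^{1,1}=0$, then {\rm (I)} and
{\rm (II)} hold on the space of all sections.
\end{thm}

The next result shows that a restriction on $\cR$ is unavoidable. For
$x\in M$ and $\xi\in T_x^*\cF$, consider the real $2$-form
$\Omega_\xi=iR^\cL_x+\xi\circ\cR_x$ on $H_x$.

\begin{thm}\label{t:nec}
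If {\rm (I)} holds, then $|\Omega_\xi(v,\cdot)|\geq m|v|$ for all
$x\in M$, $\xi\in T^*_x\cF$ and $v\in H_x$.
\end{thm}

\begin{cor}\label{c:iff}
If $q=2$, then {\rm (I)} and {\rm (II)} both hold if and only if
$\cR=0$. If $iR^\cL=m\,g(J\cdot,\cdot)$ on $H$, then {\rm (I)} implies
$\cR^{1,1}=0$; if moreover $q=4$, this condition is equivalent to the
conjunction of {\rm (I)} and {\rm (II)}.
\end{cor}

\subsection{The main estimate}
The leafwise operator
\begin{equation}\label{e:V}
V_k=\sum_{a,b}\Big(2\eps_a\iota_b\nabla_{\cR(\bar w_a,w_b)}
-\eps_a\eps_b\nabla_{\cR(\bar w_a,\bar w_b)}
-\iota_a\iota_b\nabla_{\cR(w_a,w_b)}\Big)
\end{equation}
does not depend on the unitary frame, so it is globally defined.

\begin{thm}\label{t:est}
For all $k\in\NN$ and all $u\in C^\infty(M,\cE\otimes\cL^k)$ whose
component of degree zero vanishes,
\begin{equation}\label{e:est}
\|D_ku\|^2\geq(2km-C)\|u\|^2+\Re(V_ku,u).
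\end{equation}
\end{thm}

\section{Proof of the vanishing theorem}\label{s:van}
We derive Theorem~\ref{t:vanish} from Theorem~\ref{t:est}, which applies
in particular to odd sections.

(a) Since $\|V_ku\|\leq C\|\nabla^\cF u\|$, the inequality follows from
\eqref{e:est}, and it gives the statement about the kernel. Suppose that
$D_k$ preserves basic sections and that $D_k^2u=\lambda u$, with $u\neq0$
basic and $\lambda\neq0$. We may take $u$ of pure parity and then,
replacing $u$ by $D_ku$ if necessary, odd. Thus
$\lambda\|u\|^2=\|D_ku\|^2\geq(2km-C)\|u\|^2$.

(b) In both cases $V_k$ annihilates odd sections. This is clear if
$\cR=0$. If $q=4$, odd forms have degree one, so $\eps_a\eps_b$ and
$\iota_a\iota_b$ kill them, and the first term of \eqref{e:V} vanishes
when $\cR^{1,1}=0$. Hence, with $r=2km-C$,
\begin{equation}\label{e:odd}
\|D_ku\|^2\geq r\|u\|^2
\end{equation}
for smooth odd $u$ and, by closure, for all odd $u$ in the domain of
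$D_k$. This proves (II).

Suppose $r>0$, and let $S$ be the spectral subspace of $D_k^2$ for the
interval $(0,r)$. It is invariant under $D_k$ and under the grading, and
$0<\|D_ku\|^2<r\|u\|^2$ for every non-zero $u\in S$. By \eqref{e:odd},
the odd part of $S$ is zero. The even part is mapped injectively into the
odd part by $D_k$, so $S=0$. Increasing $C$ by one gives (I). \qed

\section{Proof of the main estimate}\label{s:est}
First let $u$ be supported in an open set $U$ such that $H^{1,0}$ and
$\cW$ have unitary frames near $\overline U$. In these frames, $u$ is a
column of sections of $\cL^k$, and $\eps_a$, $\iota_a$ are constant
matrices. Let $\nabla^0$ be the connection of $\cL^k$ acting on each
entry. The difference $\nabla-\nabla^0$ is a matrix of $1$-forms
independent of $k$. Put
\[
Z_a=\nabla^0_{\bar w_a},\qquad\text{so that}\qquad
Z_a^*=-\nabla^0_{w_a}-\dv w_a .
\]

Call a family of operators \emph{negligible} if it has the form
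\[
N=\sum_a(A_aZ_a+Z_a^*A_a')+A_0,
\]
where $A_a$, $A'_a$, $A_0$ are smooth matrix functions independent of
$k$. We write $\equiv$ for equality modulo such families. If $A$ is such
a matrix function and $X$ is a complex horizontal vector field, then
$A\nabla^0_X$ and $\nabla^0_XA$ are negligible. Since
$(Z_a^*A_a'u,u)=(A_a'u,Z_au)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:absorb}
|(Nu,u)|\leq2\sum_a\|Z_au\|^2+C\|u\|^2 .
\end{equation}

By \eqref{e:D}, $D_k$ is the sum of
$\sqrt2\sum_a(\eps_aZ_a+\iota_aZ_a^*)$ and a matrix function independent
of $k$. Squaring and using \eqref{e:car}, we find
\[
D_k^2\equiv2\sum_aZ_a^*Z_a+\sum_{a,b}\Big(2\eps_a\iota_b[Z_a,Z_b^*]
+\eps_a\eps_b[Z_a,Z_b]+\iota_a\iota_b[Z_a^*,Z_b^*]\Big).
\]
For horizontal $X$ and $Y$, the horizontal part of $[X,Y]$ contributes
only a negligible term, so
\[
[\nabla^0_X,\nabla^0_Y]=kR^\cL(X,Y)+\nabla^0_{[X,Y]}
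\equiv kR^\cL(X,Y)-\nabla_{\cR(X,Y)} .
\]
As $R^\cL$ is of type $(1,1)$, it appears only in the mixed commutators
$[Z_a,Z_b^*]\equiv kR^\cL(w_b,\bar w_a)+\nabla_{\cR(\bar w_a,w_b)}$.
Therefore
\begin{equation}\label{e:square}
D_k^2\equiv2\sum_aZ_a^*Z_a+2k\Theta+V_k,\qquad
\Theta=\sum_{a,b}R^\cL(w_b,\bar w_a)\,\eps_a\iota_b .
\end{equation}
At any given point, a unitary frame diagonalizing $R^\cL$ turns $\Theta$
into $\sum_a\rho_a\eps_a\iota_a$ with all $\rho_a\geq m$. Hence
$\Theta\geq m$ on forms of positive degree. Now pair \eqref{e:square}
with $u$ and take real parts. By \eqref{e:absorb}, the term
$2\sum_a\|Z_au\|^2$ absorbs the negligible remainder up to $C\|u\|^2$,
and we obtain \eqref{e:est}.

For general $u$ we use the standard IMS localization. Choose finitely
many real smooth functions $\chi_j$, each supported in a set $U$ as
above, with $\sum_j\chi_j^2=1$. Since $\sum_j\chi_j\,d\chi_j=0$, the
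Leibniz rule gives
\begin{align*}
\sum_j\|D_k(\chi_ju)\|^2
&=\|D_ku\|^2+\sum_j\|c(P_H\operatorname{grad}\chi_j)u\|^2
\leq\|D_ku\|^2+C\|u\|^2,\\
\sum_j(V_k(\chi_ju),\chi_ju)&=(V_ku,u).
\end{align*}
Summing \eqref{e:est} for the sections $\chi_ju$ proves
Theorem~\ref{t:est}. \qed

\section{The role of the integrability tensor}\label{s:nec}
\subsection{Proof of Theorem~\ref{t:hopf}}
The leaves in $S^3\subset\CC^2$ are the integral curves of $T(z)=iz$.
They are geodesics, so $\tau=0$. The space $H_z$ is the complex line
orthogonal to $\CC z$, and we let $J$ be multiplication by $i$. It is
parallel, being the rotation by a right angle in an oriented plane
bundle. The form $\eta=g(T,\cdot)$ vanishes on $H$ and satisfies
\[
d\eta(T,\cdot)=0,\qquad d\eta|_H=2g(J\cdot,\cdot).
\]
Let $\cW$ be the trivial flat line bundle, and let $\cL=S^3\times\CC$
with the connection $d-i\eta$. Then $iR^\cL=d\eta$, and all the
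hypotheses hold with $m=2$.

The connection on $\cL^k$ is $d-ik\eta$. Since $D_k$ differentiates only
along $H=\Ker\eta$, it is the same operator for every $k$. So (I) would
force $\Spec D_k^2=\{0\}$, that is, $D_k=0$. This is impossible, since
the principal symbol of $D_k$ is not zero.

To exhibit the kernel, use the global orthonormal frame
$f_1(z)=(\bar z_2,-\bar z_1)$, $f_2=Jf_1$ of $H$. The Euclidean
derivative of $f_\beta$ along $f_\alpha$ is $\pm z$ or $\pm iz$, so
$\nabla_{f_\alpha}f_\beta=0$. Thus $w=(f_1-if_2)/\sqrt2$ and the form
$\bar w^*$ dual to $\bar w$ are parallel along $H$. For any holomorphic
polynomial $h$ on $\CC^2$ we have $\bar w(h)=0$, and \eqref{e:D} gives
\[
D_k(\bar h\,\bar w^*)=-\sqrt2\,w(\bar h)=0 .
\]
These sections span an infinite dimensional subspace of $\Ker D_k^-$.
\qed

\begin{rem}
The error in \cite{K} lies in the use of Lemma~5 of that paper, which
involves the operator
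$c(\cR)=\frac12\sum c(f_\alpha)c(f_\beta)\nabla_{\cR(f_\alpha,f_\beta)}$.
The lemma concerns sections of $\cV\otimes\cL^k$ and is proved by
embedding them, in degree zero, into
$\Lambda^{0,*}\otimes\cV\otimes\cL^k$. Its $c(\cR)$ is therefore the
compression to degree zero in this new factor, namely
$\sum_a\nabla_{\cR(\bar w_a,w_a)}$. The lemma is then applied to
$\cV=\cE$, with $c(\cR)$ defined by the Clifford action on $\cE$ itself.
The two operators differ by exactly $V_k$.
\end{rem}

\subsection{Proof of Theorem~\ref{t:nec}}
Fix $x$. The function $\mu(\xi)=\min_{|v|=1}|\Omega_\xi(v,\cdot)|$ is
continuous, and $\mu(0)\geq m$ because $iR^\cL(v,Jv)\geq m|v|^2$. If the
conclusion fails at $x$, we can therefore find $\xi$ such that
$\mu=\mu(\xi)$ lies in $(0,m)$. We will show that $\Spec D_k^2$ then
contains a point $2k\mu+O(\sqrt k)$, which contradicts (I).

Choose a local orthonormal frame $f_\alpha$ of $H$ such that, at $x$,
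\[
\Omega:=\Omega_\xi=\sum_{j=1}^n\mu_j\,f_{2j-1}^*\wedge f_{2j}^*,
\qquad\mu=\mu_1\leq\dots\leq\mu_n .
\]
Put $\Omega_{\alpha\beta}=\Omega(f_\alpha,f_\beta)$, and take coordinates
$z=(y,t)$ centered at $x$ with $\partial_{y_\alpha}=f_\alpha$ at $x$.

In a unitary frame of $\cL$ the connection is $d-i\theta$, where
$d\theta=iR^\cL$. A change of frame adds to $\theta$ the differential of
any real function, so we may assume that $\theta_x=-\xi\circ P_F$. Then
\[
\theta(f_\beta)=\sum_\alpha a_{\alpha\beta}y_\alpha
+\sum_lb_{l\beta}t_l+O(|z|^2),
\]
and
$a_{\alpha\beta}-a_{\beta\alpha}
=d\theta_x(f_\alpha,f_\beta)+\theta_x([f_\alpha,f_\beta])
=\Omega_{\alpha\beta}$.
Subtracting from $\theta$ the differential of
$\frac12\sum a_{\alpha\beta}y_\alpha y_\beta+\sum b_{l\beta}t_ly_\beta$,
we arrange that
$\theta(f_\beta)=\frac12\sum_\alpha\Omega_{\alpha\beta}y_\alpha
+O(|z|^2)$. Trivialize $\cE$ near $x$ and put $c_\beta=c(f_\beta(x))$.
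Then
\begin{equation}\label{e:model}
D_k=\sum_\beta c_\beta\Big(\partial_{y_\beta}
-\frac{ik}2\sum_\alpha\Omega_{\alpha\beta}y_\alpha\Big)
+O(|z|)\partial_z+k\,O(|z|^2)+O(1).
\end{equation}

Write the first sum, for $k=1$, as $D_\Omega=\sum_\beta c_\beta P_\beta$,
an operator on $\RR^q$. Since
$[P_\alpha,P_\beta]=-i\Omega_{\alpha\beta}$,
\[
D_\Omega^2=-\sum_\beta P_\beta^2+\sum_j\mu_j\gamma_j,\qquad
\gamma_j=-ic_{2j-1}c_{2j}.
\]
The $\gamma_j$ are commuting involutions, and $c_{2j}$ anticommutes with
$\gamma_j$ and commutes with the others. Hence there is a non-zero
$\sigma\in\cE_x$ with $\gamma_1\sigma=\sigma$ and
$\gamma_j\sigma=-\sigma$ for $j>1$. The Gaussian
$G(y)=\exp(-\frac14\sum_j\mu_j(y_{2j-1}^2+y_{2j}^2))$ satisfies
$-\sum_\beta P_\beta^2G=(\sum_j\mu_j)G$, so
$D_\Omega^2(G\sigma)=2\mu G\sigma$. Consequently the Schwartz function
$\psi=(D_\Omega+\sqrt{2\mu})(G\sigma)$ satisfies
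\[
D_\Omega\psi=\sqrt{2\mu}\,\psi,\qquad\psi(0)=\sqrt{2\mu}\,\sigma\neq0 .
\]

Let $u_k(z)=\chi(z)\psi(\sqrt k\,y)e^{-k|t|^2}$, where $\chi$ is a fixed
cut-off function equal to $1$ near $x$. The substitution
$z\mapsto z/\sqrt k$ shows that the $L^2$ norms of $|z|\partial_zu_k$,
of $k|z|^2u_k$ and of the terms containing $d\chi$ are at most
$C\|u_k\|$. By \eqref{e:model},
\[
\|(D_k-\sqrt{2k\mu})u_k\|\leq C\|u_k\| .
\]
As $D_k$ is self-adjoint, its spectrum contains a point within distance
$C$ of $\sqrt{2k\mu}$. The square of this point is the required element
of $\Spec D_k^2$. \qed

\subsection{Proof of Corollary~\ref{c:iff}}
Sufficiency is Theorem~\ref{t:vanish}(b). Conversely, assume (I). If
$q=2$, the $2$-forms on $H_x$ form a line, so $\cR_x\neq0$ would give
$\Omega_\xi=0$ for some $\xi$, contrary to Theorem~\ref{t:nec}. If
$iR^\cL=m\,g(J\cdot,\cdot)$, then for $s\in\RR$
\[
|\Omega_{s\xi}(v,\cdot)|^2=m^2|v|^2+2sm\,\xi(\cR(v,Jv))+O(s^2).
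\]
By Theorem~\ref{t:nec}, this is minimal at $s=0$. Hence
$\xi(\cR(v,Jv))=0$ for all $\xi$ and $v$. \qed

\end{document}
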